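\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\GL}{\mathbb L}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\Rb}{R_\bullet}
\newcommand{\Rw}{R_\circ}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\asc}{asc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Two symmetric groups on rational Tamari intervals]
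{The representation of two symmetric groups\\ on rational Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice paths that go from $(0,0)$ to $(a,b)$ above the diagonal form a Tamari lattice, which is the $m$-Tamari lattice when $(a,b)=(mn+1,n)$. For this lattice, Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle computed the character of $\Sn_n$ on labelled intervals.

We extend their theorem to all slopes, and to the action of a second symmetric group. We label the $b$ north steps of the lower path of an interval and the $a$ east steps of its upper path. For coprime $a$ and $b$, we express the character of $\Sn_b\times\Sn_a$ as a positive sum over the vertices of a transportation polytope. In particular, there are as many doubly labelled intervals as vertices in the central transportation polytope, and the representation is the cohomology of the associated toric variety. The character formula extends to all pairs $(a,b)$, where it describes the intervals of $\gcd(a,b)$ lattices taken together. For $a-mb\in\{-1,0,1\}$ it yields product formulas with one more parameter, which contain the $m$-Tamari formula.

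The proof encodes intervals in an infinite periodic matrix, and computes one of its eigenvalues in two ways.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $a,b\ge1$, and let $\nu$ be a path of north and east unit steps that goes from $(0,0)$ to $(a,b)$ and begins with a north step. Let $\nu_k$ be the largest abscissa reached by $\nu$ at ordinate $k$. The \emph{level} of the point $(x,k)$ is $\nu_k-x$. A \emph{$\nu$-path} is a north-east path with the same endpoints as $\nu$, all of whose points have non-negative level.

\begin{Definition}
Consider a point of a $\nu$-path $P$ that is preceded by an east step and followed by a north step. Let $S$ be the factor of $P$ that goes from this point to the next point of the same level. The path obtained by exchanging the east step with $S$ \emph{covers} $P$.
\end{Definition}

Pr\'eville-Ratelle and Viennot proved that this defines a lattice $\cT_\nu$~\cite{PV}. When $\nu_k=\lfloor ak/b\rfloor$ with $a$ and $b$ coprime, it is called a \emph{rational Tamari lattice}. The case $(a,b)=(mn+1,n)$ is the $m$-Tamari lattice, which arose in the study of trivariate diagonal harmonics~\cite{BP} and whose intervals were counted in~\cite{BFP}.

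An \emph{ascent} (resp.\ \emph{descent}) is a maximal run of north (resp.\ east) steps. The group $\Sn_n$ acts on the $m$-Tamari intervals $[P,Q]$ in which the north steps of $Q$ carry the labels $1,\dots,n$, increasing along ascents. We denote this representation by $\Tam_m(n)$. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP} proved that its character at the cycle type $\la=(\la_1,\dots,\la_\ell)$ is
\begin{equation}\label{old}
(mn+1)^{\ell-2}\prod_{i=1}^\ell\binom{(m+1)\la_i}{\la_i}.
\end{equation}
They also gave a similar formula for prime intervals. For other slopes, numbers of labelled intervals have been tabulated~\cite{Ber}, but we know of no character formula. Our aim is to give one, for a larger group.

Say that two north steps of a $\nu$-path are in the same \emph{contact class} if they start at the same level and the path does not go below this level between them. An interval $[P,Q]$ of $\cT_\nu$ is \emph{doubly labelled} if
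\begin{itemize}
\item the north steps of $P$ are labelled $1,\dots,b$, increasingly in each contact class;
\item the east steps of $Q$ are labelled $1,\dots,a$, increasingly in each descent.
\end{itemize}
The group $\Sn_b\times\Sn_a$ permutes the labels, which are then sorted again in each class and each descent. Passing to the invariants of one factor amounts to erasing its labels. For $m$-Tamari intervals, labelling the contact classes of $P$ is equivalent to labelling the ascents of $Q$ (see~\cite{Pons} or Proposition~\ref{prop:rise}). Hence $\Tam_m(n)$ is recovered by erasing the east labels.

Write $g=\gcd(a,b)$ and $(a,b)=g\,(a_0,b_0)$. For $1\le i\le g$, let $\nu^{(i)}$ be the lowest path that stays weakly above the diagonal and avoids its first $i-1$ interior lattice points:
\begin{equation}\label{nui}
\nu^{(i)}_k=\begin{cases}ak/b-1&\text{if }k\in\{b_0,2b_0,\dots,(i-1)b_0\},\\ \lfloor ak/b\rfloor&\text{otherwise.}\end{cases}
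\end{equation}
Let $\Tam(a,b)$ be the representation of $\Sn_b\times\Sn_a$ on the doubly labelled intervals of the $g$ lattices $\cT_{\nu^{(i)}}$, and let $\chi_{a,b}$ be its character. When $g=1$, the only lattice involved is the rational Tamari lattice.

Given partitions $\la\vdash b$ and $\mu\vdash a$, let $K_{\la,\mu}$ be the complete bipartite graph with one black vertex for each part of $\la$ and one white vertex for each part of $\mu$. The \emph{size} $k_v$ of a vertex $v$ is the corresponding part. A spanning forest of $K_{\la,\mu}$ is \emph{feasible} if one can write positive numbers on its edges, with sum $ak_v$ around each black vertex and sum $bk_v$ around each white vertex. Feasible forests are thus the supports of the vertices of the transportation polytope with margins $(a\la_i)$ and $(b\mu_j)$. In each component $C$ of such a forest, the white sizes sum to $g_Ca_0$ and the black sizes to $g_Cb_0$, for some integer $g_C$.

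\begin{Theorem}\label{thm:main}
For all $a,b\ge1$ and all cycle types $\la\vdash b$ and $\mu\vdash a$,
\begin{equation}\label{main}
\chi_{a,b}(\la,\mu)=\sum_{F}\Big(1+\frac{ab}g\Big)^{c(F)-1}\prod_{C}g_C\ \prod_v k_v^{\deg_F(v)-1},
\end{equation}
where $F$ runs over the feasible forests of $K_{\la,\mu}$, and $C$ over the $c(F)$ components of $F$.

In particular, if $a$ and $b$ are coprime, then
\begin{equation}\label{coprime}
\chi_{a,b}(\la,\mu)=\sum_{F\text{ feasible tree}}\ \prod_v k_v^{\deg_F(v)-1},
\end{equation}
and the number of doubly labelled intervals is the number of vertices of the central transportation polytope, formed of the non-negative $b\times a$ matrices with row sums $a$ and column sums $b$.
\end{Theorem}

For instance, when $(a,b)=(5,3)$ there are $360$ doubly labelled intervals and $360$ vertices. When $(a,b)=(3,3)$ the three lattices have $67$, $22$ and $7$ doubly labelled intervals, and \eqref{main} gives $3!\cdot4^2=96$.

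Near integer slopes, the theorem gives product formulas. For $k\ge1$, let
$$
\chi^{[k]}_{a,b}(\la)=\frac1{a!}\sum_{\tau\in\Sn_a}k^{\ell(\mu(\tau))}\chi_{a,b}(\la,\mu(\tau)),
$$
where $\mu(\tau)$ is the cycle type of $\tau$ and $\ell(\cdot)$ is the number of parts. This is the character of $\Sn_b$ obtained when the east labels are replaced by colours in $\{1,\dots,k\}$, weakly increasing along descents.

\begin{Corollary}\label{cor:prod}
Let $m\ge1$ and $\la=(\la_1,\dots,\la_\ell)\vdash n$. Then
\begin{align}
\chi^{[k]}_{mn+1,n}(\la)&=k\,(mn+1)^{\ell-2}\prod_i\binom{(m+k)\la_i}{m\la_i},\label{plus}\\
\chi^{[k]}_{mn,n}(\la)&=k\,\big(m(m+k)n+k\big)^{\ell-1}\prod_i\frac1{m+k}\binom{(m+k)\la_i}{m\la_i},\label{zero}\\
\chi^{[k]}_{mn-1,n}(\la)&=k\,\big((m+k)n-1\big)^{\ell-2}\prod_i\binom{(m+k)\la_i-1}{m\la_i-1}\qquad(mn>1).\label{minus}
\end{align}
\end{Corollary}

The case $k=1$ of \eqref{plus} is \eqref{old}, of which we thus get a new proof. The case $k=1$ of \eqref{minus} is the expression found in~\cite{BCP} for prime intervals. The leading coefficients in $k$ of \eqref{plus} and \eqref{minus}, for $\la=1^n$, give the vertex numbers computed by Klee and Witzgall~\cite{KW}.

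Formula \eqref{coprime} also identifies the representation. For coprime $a$ and $b$, the central transportation polytope is simple. It defines a projective toric variety $\cX_{a,b}$, on which $\Sn_b\times\Sn_a$ acts.

\begin{Theorem}\label{thm:toric}
If $a$ and $b$ are coprime, then $\Tam(a,b)\cong H^*(\cX_{a,b};\qs)$ as representations of $\Sn_b\times\Sn_a$. In particular, $\Tam_m(n)\cong H^*(\cX_{mn+1,n};\qs)^{\Sn_{mn+1}}$.
\end{Theorem}

Our proof does not solve an equation with catalytic variables, and needs no guessing. After some preliminaries (Section~\ref{sec:frob}), we turn a recursive construction of intervals into a matrix equation (Section~\ref{sec:eq}), from which we derive Theorem~\ref{thm:main} in Section~\ref{sec:sol}. Corollary~\ref{cor:prod} is proved in Section~\ref{sec:int}, and Theorem~\ref{thm:toric} in Section~\ref{sec:toric}. Section~\ref{sec:final} discusses what the method does not give.

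\medskip
Let us mention the closest related work. Sums over bipartite trees like \eqref{coprime} are familiar from quiver moduli and the tropical vertex~\cite{Weist,MPS,RSW,GPS}. Chapoton noticed that the numbers of unlabelled $m$-Tamari intervals are Euler characteristics of Kronecker moduli spaces, and Burcroff, Lee and Mou recently explained bijectively the corresponding link with a scattering diagram~\cite{BLM}. That work concerns integer slopes, without labels. Theorem~\ref{thm:toric} shows that $H^*(\cX_{a,b};\qs)$ is a permutation representation, as is known for permutohedral varieties~\cite{Stem}. For $a=2$, this also follows from work of Castravet and Tevelev~\cite{CT}.

\section{The Frobenius series}\label{sec:frob}

\subsection{Definitions and notation}
Let $\GL=\qs[[p_1,p_2,\dots;p'_1,p'_2,\dots]]$. We give $p'_k$ the \emph{bidegree} $(k,0)$ and $p_k$ the bidegree $(0,k)$. Both have \emph{degree} $k$. The symbol $\equiv$ means equality in degree $0$. Set
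$$
H(x)=\sum_{k\ge0} h_kx^k=\exp\sum_{k\ge1}\frac{p_k}kx^k,\qquad
G(y)=\sum_{k\ge0} h'_ky^k=\exp\sum_{k\ge1}\frac{p'_k}ky^k.
$$
We write $h_{\cont(P)}$ for the product of the $h_k$ over the sizes $k$ of the contact classes of $P$, and use similar notation for descents and ascents. The labellings of one interval form an orbit, whose stabilizer is a product of two Young subgroups. Hence the Frobenius characteristic of $\Tam(a,b)$ is
$$
\cF_{a,b}:=\sum_{\la,\mu}\chi_{a,b}(\la,\mu)\frac{p_\la p'_\mu}{z_\la z_\mu}=\sum_{i=1}^g\cF_{\nu^{(i)}},
\qquad\text{where}\quad
\cF_\nu=\sum_{[P,Q]\subset\cT_\nu}h_{\cont(P)}\,h'_{\desc(Q)}.
$$
As usual, $b!/z_\la$ is the number of permutations of cycle type $\la$.

We also use the ring $\cR$ of series in the $p_k$ and $p'_k$ whose coefficients are Laurent polynomials in one variable, called $s$ or $u$. The operator $[u^>]$ keeps the terms with a positive power of $u$. The operators $[u^\ge]$, $[u^<]$ and $[u^\le]$ are defined in the same way.

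\subsection{Level sequences}
The \emph{level sequence} of a $\nu$-path is $(d_1,\dots,d_b)$, where $d_i$ is the level at which its $i$th north step starts. Level sequences are exactly the elements of $\ns^b$ such that
\begin{equation}\label{levelseq}
d_1=0\qquad\text{and}\qquad d_{i+1}-d_i\le\nu_i-\nu_{i-1}\quad(1\le i<b).
\end{equation}
The following notions make sense for any finite sequence $e$ of integers. Two indices $i<j$ are in the same contact class if $e_i=e_j$ and $e_k\ge e_i$ for $i<k<j$. The \emph{excursion} of $i$ is the largest interval $[i,j]$ such that $e_k>e_i$ for $i<k\le j$. Two excursions are nested or disjoint. For sequences of equal length, we write $e\preceq d$ if $\delta=d-e$ is non-negative and
$$
\delta_k\ge\delta_i\quad\text{whenever $k$ is in the excursion of $i$ in $e$.}
$$
The next lemma is a variant of the description of the Tamari order by distance functions~\cite{BFP}.

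\begin{Lemma}\label{lem:order}
Let $Q$ be a $\nu$-path with level sequence $d$. The level sequences of the paths $P\le Q$ are the sequences $e\in\ns^b$ such that $e\preceq d$.
\end{Lemma}
\begin{proof}
If $e\in\ns^b$ and $e\preceq d$, then $e_1=0$, and $e_{i+1}-e_i$ is either non-positive or at most $d_{i+1}-d_i$. So $e$ satisfies \eqref{levelseq}. Moreover, a covering relation adds $1$ to the entries of one excursion, and every such move between two level sequences is a covering relation.

Such a move goes up for $\preceq$. The relation $\preceq$ is transitive, because $e\preceq d$ implies that each excursion of $e$ is contained in the excursion of the same index in $d$. Hence $P\le Q$ implies $e\preceq d$.

Conversely, let $e\preceq d$ with $e\ne d$. Take the smallest $i$ such that $\delta_i>0$, and add $1$ to $e$ on the excursion $[i,j]$ of $i$. This gives a sequence $e'$ with $\delta'=d-e'\ge0$. For $l<i$ we have $\delta'_l=0$. For $l\ge i$, the excursion of $l$ is the same in $e$ and $e'$, and $\delta-\delta'$ is constant on it. Thus $e'\preceq d$. Hence $e'$ is a level sequence, it covers $e$, and we conclude by induction on $\sum_k\delta_k$.
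\end{proof}

\section{A functional equation}\label{sec:eq}

\subsection{Recursive construction of the lower path}
Let $d$ be a finite, possibly empty, sequence of integers. We write $d+r$ for the sequence obtained by adding $r$ to all entries. Define
$$
\omega_c(d)=\sum_e\ \prod_{C}h_{|C|},
$$
where $e$ runs over the non-negative sequences $e\preceq d$ having exactly $c$ zeros, and $C$ over the contact classes of non-zero entries of $e$. Put $\omega=\omega_0$. The following recursion is close to that of Ch\^atel and Pons~\cite{CP} for the number of elements below a given one.

\begin{Lemma}\label{lem:rec}
We have
\begin{equation}\label{rec}
\omega(d+1)=\sum_{c\ge0}h_c\,\omega_c(d),\qquad
\omega_c(d)=\sum\omega(d^0)\prod_{k=1}^c\omega(d^k-r_k),
\end{equation}
where the last sum runs over all factorizations $d=d^0r_1d^1\cdots r_cd^c$ in which the $r_k$ are non-negative entries and the $d^k$ are possibly empty factors.
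\end{Lemma}
\begin{proof}
The conditions $e\preceq d$ and $e+1\preceq d+1$ are equivalent, and the zeros of a non-negative sequence form a single class. This gives the first identity.

For the second one, write $e=e^00e^1\cdots0e^c$ with $e^k$ positive, and factor $d$ accordingly. The excursion of the $k$th zero is $0e^k$. All other excursions, and all classes of non-zero entries, lie inside one factor. So $e\preceq d$ holds if and only if $e^0\preceq d^0$ and, for all $k\geq1$, $r_k\ge0$ and $e^k\preceq d^k-r_k$.
\end{proof}

\subsection{From intervals to matrices}
Fix positive integers $A$ and $B$ such that
\begin{equation}\label{AB}
Ab_0-Ba_0=1\qquad\text{and}\qquad B\ge2b.
\end{equation}
They are coprime. The \emph{height} of a bidegree is $\hgt(a',b')=Ab'-Ba'$. We shall often use the identity
\begin{equation}\label{height}
b_0\hgt(a',b')=b'+B\,(a_0b'-b_0a').
\end{equation}

We consider matrices indexed by $\zs\times\zs$, with entries in $\GL$. A matrix $M$ is \emph{periodic} if $M_{i+B,j+B}=M_{i,j}$. It has \emph{drift} $\kappa$ if all monomials of $M_{i,j}$ have height $j-i-\kappa$. In each degree, such a matrix has only finitely many non-zero diagonals, which depend only on $\kappa$ and the degree. Hence matrices with a drift can be multiplied (the drifts add), and act on arbitrary vectors of $\cR^\zs$. For fixed drifts, these operations are continuous for coefficientwise convergence.

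The \emph{level} of $i\in\zs$ is $\lev(i)=\lfloor i/B\rfloor$. Let $E_r$ be the diagonal projection on the indices of level $r$, and let $\Pi_r=\sum_{r'\ge r}E_{r'}$. Let $T$ be the matrix whose only non-zero entries are
$$
T_{i,\,i+A-B\beta}=h'_\beta\qquad(\beta\ge0).
$$
It represents a north step followed by $\beta$ east steps. Finally, define
$$
(W_r)_{i,j}=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}T_{i,i_1}T_{i_1,i_2}\cdots T_{i_n,j}\ \omega\big(\lev(i_1)-r,\dots,\lev(i_n)-r\big),
\qquad X=\sum_{r\in\zs}E_rW_r .
$$
The matrices $T$, $W_r$ and $X$ have drift $A$. We have $(W_{r+1})_{i+B,j+B}=(W_r)_{i,j}$, so that $X$ is periodic. Moreover, $W_r\to T$ as $r\to+\infty$.

By the second identity of \eqref{rec}, replacing $\omega$ by $\omega_c$ in the definition of $W_r$ gives the matrix $W_r(\Pi_rX)^c$. The first identity then becomes our functional equation:
\begin{equation}\label{func}
W_{r-1}=W_r\,H(\Pi_rX).
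\end{equation}
The series we are looking for occur in the following periodic matrix, of drift $0$:
$$
U=\sum_{r<r'}E_rZ_{r'},\qquad\text{where}\quad Z_r=\sum_{c\ge0}h_{c+1}W_r(\Pi_rX)^c\,\Pi_r .
$$
Note that $U_{i,j}=0$ unless $\lev(i)<\lev(j)$.

\begin{Proposition}\label{prop:U}
For $1\le i\le g$, the component of bidegree $(a,b)$ of $U_{-i,g-i}$ is $\cF_{\nu^{(i)}}$.
\end{Proposition}
\begin{proof}
The indices $-i$ and $g-i$ have levels $-1$ and $0$, so that $U_{-i,g-i}=(Z_0)_{-i,g-i}$. In bidegree $(a,b)$, this is a sum over the sequences $(\beta_1,\dots,\beta_b)\in\ns^b$ of sum $a$. Such a sequence visits the indices
$$
i_k=-i+Ak-B(\beta_1+\dots+\beta_k),
$$
the last of which is $g-i$. With $d=(\lev(i_1),\dots,\lev(i_{b-1}))$, its contribution is
$$
h'_{\beta_1}\cdots h'_{\beta_b}\sum_ch_{c+1}\,\omega_c(d)=h'_{\beta_1}\cdots h'_{\beta_b}\sum_{e\ge0,\ 0e\preceq0d}h_{\cont(0e)} .
$$
Now
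$$
\frac{Ak-i}B=\frac{a_0k}{b_0}+\frac{k-ib_0}{Bb_0},\qquad\text{with }|k-ib_0|<B.
$$
Hence $\lfloor(Ak-i)/B\rfloor=\nu^{(i)}_k$ for $1\le k<b$, by \eqref{nui}. Consider the path $Q$ whose $k$th north step is followed by $\beta_k$ east steps. It is a $\nu^{(i)}$-path if and only if $d\ge0$, and its level sequence is then $0d$. Otherwise the contribution is zero. We conclude with Lemma~\ref{lem:order}.
\end{proof}

\section{Solution of the functional equation}\label{sec:sol}

\subsection{Principle of the proof}
We do not compute $X$, but only one of its eigenvalues. We show that $X$ is the product of an upper triangular matrix by $T$, and that it is related to a similar product with a lower triangular factor. This gives two expressions of the eigenvalue. Together they form a scalar system, which counts trees.

The tools come from integrable systems. Equation \eqref{func} is a succession of Gelfand--Zeitlin flows~\cite{KoW}, Lemma~\ref{lem:bloch} is a simple case of the diagonalization of Drinfeld and Sokolov~\cite{DS}, and \eqref{RH} is a Riemann--Hilbert problem of the type studied in~\cite{TT}. No result from these papers is needed.

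\subsection{Two triangular matrices}
Let
$$
\Gamma_r=\cdots H(\Pi_{r+2}X)\,H(\Pi_{r+1}X),\qquad V=\sum_r\Gamma_rE_r .
$$
The rows of level less than $r'$ of $H(\Pi_{r'}X)$ are those of the identity. Thus the product converges, and $\Gamma_r$ agrees with the identity on the rows of level at most $r$. It follows that $V$ is lower triangular with unit diagonal. The matrices $\Gamma_r$ and $V$ have drift $0$. We have $(\Gamma_{r+1})_{i+B,j+B}=(\Gamma_r)_{i,j}$, so that $V$ is periodic. Iterating \eqref{func} gives $W_r=T\Gamma_r$.

\begin{Lemma}\label{lem:UV}
We have $X=(1-U)^{-1}T$, and $\Gamma_r\Pi_rX=V\Pi_rT\Gamma_r$ for all $r$.
\end{Lemma}
\begin{proof}
Equation \eqref{func} reads $W_{r-1}-W_r=Z_rX$. Hence $W_r=T+\sum_{r'>r}Z_{r'}X$. Multiplying by $E_r$ and summing over $r$ gives $X=T+UX$.

Let $Y_r=\Gamma_r\Pi_rX\Gamma_r^{-1}$. We have $\Gamma_r=\Gamma_{r+1}H(\Pi_{r+1}X)$, and the last factor commutes with $\Pi_{r+1}X$. Thus $Y_{r+1}=\Gamma_r\Pi_{r+1}X\Gamma_r^{-1}$, and
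$$
Y_r-Y_{r+1}=\Gamma_rE_rX\Gamma_r^{-1}=\Gamma_rE_rW_r\Gamma_r^{-1}=VE_rT .
$$
Since $Y_r\to0$ as $r\to+\infty$, we obtain $Y_r=V\Pi_rT$.
\end{proof}

\subsection{Two expressions of an eigenvalue}

\begin{Lemma}\label{lem:bloch}
Let $M$ be a periodic triangular matrix of drift $0$, with unit diagonal.
\begin{enumerate}
\item There exist unique series $\theta(s)\equiv1$ and $\phi_i(s)\equiv1$ in $\cR$, for $i\in\zs/B\zs$, such that $\sum_i\phi_i=B$ and
\begin{equation}\label{bloch}
\theta\,\phi_i=\sum_jM_{i,i+j}\,s^j\phi_{i+j+A}\qquad\text{for all }i.
\end{equation}
In these series, the coefficient of $s^j$ has height $j$. If $M$ is upper (resp.\ lower) triangular, they involve only non-negative (resp.\ non-positive) powers of $s$, and $[s^0]\theta=1$.
\item Let $S,L\in\cR$ and $\psi\in\cR^\zs$ satisfy $S\equiv s$, $\psi_i\equiv s^i$, $\psi_{i+B}=S^B\psi_i$ and $MT\psi=L\psi$. Then $L=S^AG(S^{-B})\,\theta(S)$.
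\end{enumerate}
\end{Lemma}
\begin{proof}
The component of degree $n\geq1$ of \eqref{bloch} expresses $\theta^{(n)}+\phi_i^{(n)}-\phi^{(n)}_{i+A}$ in terms of components of smaller degree. As $A$ generates $\zs/B\zs$, these $B$ linear equations have a unique solution with $\sum_i\phi_i^{(n)}=0$. The statements on heights and on powers of $s$ follow by induction on $n$. The coefficient of $s^0$ in \eqref{bloch} is the same system for $M=1$, whose solution is $\theta=\phi_i=1$.

Uniqueness still holds when $s$ is replaced by $S$. In (2), the vector $\phi_i=S^{-i}\psi_i$ is periodic and $(T\psi)_i=G(S^{-B})\psi_{i+A}$. After normalization, this vector therefore solves \eqref{bloch} at $S$, with $\theta$ replaced by $L/(S^AG(S^{-B}))$.
\end{proof}

Let $\theta_+$ and $\theta_-$ be the series $\theta$ associated with $(1-U)^{-1}$ and $V$, respectively.

\begin{Proposition}\label{prop:RH}
Let $L=s^AG(s^{-B})\,\theta_+(s)$. Then
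\begin{equation}\label{RH}
L=S^AG(S^{-B})\,\theta_-(S),\qquad\text{where}\quad S=s\,H(L)^{1/B}.
\end{equation}
\end{Proposition}
\begin{proof}
Let $\psi_i=s^i\phi_i$, where $\phi$ solves \eqref{bloch} for $M=(1-U)^{-1}$. By Lemma~\ref{lem:UV}, $X\psi=L\psi$. Set
$$
\psi^{(k)}=H(L)^{-k}\,\Gamma_{-k}\psi .
$$
Fix an index $i$ and a degree. Up to this degree, the $i$th coordinates of the vectors below involve only indices at bounded distance from $i$. So for $k$ large we may replace $\Pi_{-k}$ by the identity when computing them.

First, $\Gamma_{-k-1}=\Gamma_{-k}H(\Pi_{-k}X)$ and $H(X)\psi=H(L)\psi$. Hence $\psi^{(k+1)}_i=\psi^{(k)}_i$ up to the chosen degree, for $k$ large. Thus $\psi^{(k)}$ has a limit $\psi'$, and $\psi'_i\equiv s^i$.

Next, apply the second identity of Lemma~\ref{lem:UV}, with $r=-k$, to the vector $H(L)^{-k}\psi$. In the limit this gives $L\psi'=VT\psi'$.

Finally,
$$
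\psi^{(k)}_{i+B}=H(L)^{-k}s^B(\Gamma_{-k-1}\psi)_i=s^BH(L)\,\psi^{(k+1)}_i ,
$$
so that $\psi'_{i+B}=S^B\psi'_i$. We conclude with Lemma~\ref{lem:bloch}(2), applied to $M=V$.
\end{proof}

\subsection{A scalar system}
We now change variables so as to separate positive and negative powers. Let $\Rb$ and $\Rw$ be the series in $\cR$ defined, degree by degree, by
\begin{equation}\label{system}
\Rb=\sum_{k\ge1}\frac{p_k}k\,u^{Ak}\exp\big(k[u^\le]\Rw\big),\qquad
\Rw=\sum_{k\ge1}\frac{p'_k}k\,u^{-Bk}\exp\big(k[u^>]\Rb\big).
\end{equation}

\begin{Proposition}\label{prop:param}
If $s=u\exp\big(-\frac1B[u^>]\Rb\big)$, then
\begin{equation}\label{param}
B\log\theta_+(s)=A\,[u^>]\Rb-B\,[u^>]\Rw .
\end{equation}
\end{Proposition}
\begin{proof}
Since $\log H(L)\equiv0$, there is a unique series $\alpha(u)\equiv0$ such that $B\alpha=-[u^>]\log H(L)$ when $s=ue^\alpha$. Make this substitution, and provisionally define $\Rb=\log H(L)$ and $\Rw=\log G(s^{-B})$. Then $s^{-B}=u^{-B}\exp([u^>]\Rb)$, which gives the second equation of \eqref{system}.

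Moreover, $S=u\exp\big(\frac1B[u^\le]\Rb\big)$. By \eqref{RH}, the series $\log(L/u^A)$ thus contains no positive power of $u$. On the other hand,
$$
\log(L/u^A)=A\alpha+\Rw+\log\theta_+(s),
$$
where $\alpha$ and $\log\theta_+(s)$ contain only positive powers of $u$. The non-positive part of this identity is $\log(L/u^A)=[u^\le]\Rw$, which gives the first equation of \eqref{system}. Its positive part is \eqref{param}.
\end{proof}

\subsection{From series to forests}\label{sec:forests}
Consider forests whose vertices are black or white and have positive sizes, and whose edges join vertices of different colours. The \emph{bidegree} of a forest is the pair (total white size, total black size). In the generating function of a weighted family of forests, the coefficient of $p_\la p'_\mu/(z_\la z_\mu)$ is by definition the total weight of the members that span $K_{\la,\mu}$. This is an exponential generating function in the variables $p_k/k$ and $p'_k/k$.

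Call a rooted tree \emph{admissible} if the subtree of every non-root vertex has positive height when this vertex is black, and non-positive height when it is white. By \eqref{system}, the series $\Rb$ (resp.\ $\Rw$) counts admissible trees with a black (resp.\ white) root, weighted by
\begin{equation}\label{weight}
u^{\hgt}\prod_vk_v^{\#\{\text{children of }v\}}=u^{\hgt}\,k_{\mathrm{root}}\prod_vk_v^{\deg(v)-1}.
\end{equation}

Removing an edge from a tree leaves a \emph{black side} and a \emph{white side}, named after the endpoint they contain. Call a tree \emph{balanced} if its bidegree is a multiple of $(a_0,b_0)$. In a balanced tree, the \emph{flow} of an edge is $a_0b'-b_0a'$, where $(a',b')$ is the bidegree of its black side. A forest is feasible if and only if its components are balanced and all flows are positive. Indeed, the number written on an edge has to be $g$ times its flow. We use this as a definition of feasibility in all bidegrees.

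Let $\Phi(u)$ be the generating function of feasible forests $F$ equipped with a rooted tree structure on their set of components, weighted by
$$
\prod_vk_v^{\deg_F(v)-1}\ \prod_Cg_C\,u^{g_C}\prod_{C\ne\mathrm{root}}a_0b_0\,g_{\mathrm{parent}(C)} .
$$
Then $e^{\Phi}$ counts the same objects with a rooted forest structure on the components. By Cayley's formula, the sum over the rooted forests on $\{1,\dots,c\}$ of $\prod_{i\text{ non-root}}x_{\mathrm{parent}(i)}$ is $(1+x_1+\dots+x_c)^{c-1}$. Therefore Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{goal}
\cF_{a,b}=[u^g]\,e^{\Phi(u)}.
\end{equation}

From now on we keep only the monomials of bidegree $j(a_0,b_0)$ with $0\le j\le g$, and we compute modulo those with $j>g$. Denote this truncation by $\rho$. It is a ring morphism on the series whose monomials have non-negative height. Indeed, by \eqref{height} and \eqref{AB}, such a monomial satisfies $a_0b'-b_0a'\ge0$ as soon as $b'\le b$. So if a product of two of them is kept, both factors are kept. This applies to the entries of $U$, and to the coefficients of $\theta_+$, $\phi_i$, $[u^>]\Rb$ and $[u^>]\Rw$.

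\begin{Lemma}\label{lem:Phi}
After applying $\rho$, we have $[u^>]\Rb=b_0\Phi(u)$ and $[u^>]\Rw=a_0\Phi(u)$.
\end{Lemma}
\begin{proof}
Consider a tree of bidegree $j(a_0,b_0)$, with $1\le j\le g$. Its height is $j$. We apply \eqref{height} to both sides of an edge. If the flow is positive, the black side has positive height and the white side has negative height. If the flow is negative, the signs are reversed. If it is zero, both heights are positive. Hence a rooted tree is admissible if and only if
\begin{itemize}
\item[$(*)$] all flows are non-negative, and the root lies on the white side of every edge of flow zero.
\end{itemize}
Deleting the edges of flow zero leaves a feasible forest, with a rooted tree structure on its components. Each deleted edge joins a black vertex $v$ of a component $C$ to a white vertex $v'$ of the parent $C'$ of $C$, and contributes $k_vk_{v'}$ to \eqref{weight}. Summing over $v$ and $v'$ gives $a_0b_0g_Cg_{C'}$. Summing $k_{\mathrm{root}}$ over the black (resp.\ white) vertices of the root component $C$ gives $b_0g_C$ (resp.\ $a_0g_C$).
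\end{proof}

\begin{Lemma}\label{lem:corner}
After applying $\rho$, we have
$$
\theta_+^B=1+\sum_{j=1}^g\big(s\,\theta_+^{b_0}\big)^j\sum_{i=1}^jU_{-i,j-i}.
$$
\end{Lemma}
\begin{proof}
The entry $U_{i,i+j}$ now has bidegree $j(a_0,b_0)$, and vanishes unless $j\le g$ and $\lev(i)<\lev(i+j)$. Up to periodicity, the only non-zero entries are thus the $U_{-i,j-i}$ with $1\le i\le j\le g$. In particular $U^2=0$, and $(1-U)^{-1}=1+U$.

Write $\theta=\theta_+$ and $f_k=\phi_{kA}$. By \eqref{AB}, $b_0A=1$ modulo $B$, so that $\phi_i=f_{b_0i}$. Equation \eqref{bloch} becomes
$$
\theta f_k-f_{k+1}=
\begin{cases}
\displaystyle\sum_{j=i}^gU_{-i,j-i}\,s^jf_{b_0(j-i)+1}&\text{if $k=-b_0i$ modulo $B$, with $1\le i\le g$,}\\
0&\text{otherwise.}
\end{cases}
$$
Hence $f_k=\theta^kf_0$ for $0\le k\le B-b$. This range contains all the indices $b_0(j-i)+1$, since $B\ge2b$. Multiply the equation by $\theta^{-k-1}$ and sum over $-B\le k\le-1$. The left-hand side telescopes to $(\theta^B-1)f_0$, while the right-hand side gives $f_0\sum_{i\le j}U_{-i,j-i}\,s^j\theta^{b_0j}$. Finally, $f_0$ is invertible.
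\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\rho$ to Proposition~\ref{prop:param}. By Lemma~\ref{lem:Phi} and \eqref{AB},
$$
s=u\,e^{-b_0\Phi(u)/B}\qquad\text{and}\qquad\theta_+(s)=e^{\Phi(u)/B}.
$$
Thus $s\,\theta_+^{b_0}=u$, and Lemma~\ref{lem:corner} reads
$$
e^{\Phi(u)}=1+\sum_{j=1}^gu^j\sum_{i=1}^jU_{-i,j-i}.
$$
By Proposition~\ref{prop:U}, the coefficient of $u^g$ is $\cF_{a,b}$. This proves \eqref{goal}. If $g=1$, every feasible forest is connected, and \eqref{coprime} follows.
\end{proof}

\section{Integer slopes}\label{sec:int}

\subsection{Product formulas}
Theorem~\ref{thm:main} no longer involves $A$ and $B$, and we may count its trees with other values of these parameters.

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Take $(A,B)=(m,1)$. We use the system \eqref{system}, and its variant in which $[u^\le]$ and $[u^>]$ are replaced by $[u^<]$ and $[u^\ge]$. The variant counts trees in the same way, except that subtrees of non-root black (resp.\ white) vertices must have non-negative (resp.\ negative) height.

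Consider a tree of bidegree $(mn+\varepsilon,n)$, and an edge whose black side has bidegree $(a',b')$ and height $\eta$. The white side has height $-\varepsilon-\eta$, and $(mn+\varepsilon)b'-na'=n\eta+\varepsilon b'$.
\begin{itemize}
\item If $\varepsilon=1$, this number is positive if and only if $\eta\ge0$. This is the admissibility condition of the variant, wherever the root lies. By \eqref{coprime}, $[u^{-1}]\Rw=\sum_{n\geq0}(mn+1)\cF_{mn+1,n}$ in the variant, where the term $n=0$ is $p'_1$.
\item If $\varepsilon=0$, the admissibility condition of the variant is $(*)$. The proof of Lemma~\ref{lem:Phi} gives $[u^0]\Rb=\Phi(1)$, so that $\exp([u^0]\Rb)=1+\sum_{n\ge1}\cF_{mn,n}$ by \eqref{goal}.
\item If $\varepsilon=-1$, the number is positive if and only if $\eta\ge1$ (the case $\eta=1$, $b'=n$ would leave the white side empty). This is the admissibility condition of \eqref{system}, wherever the root lies. So the component of bidegree $(mn-1,n)$ of $[u^1]\Rb$ is $n\cF_{mn-1,n}$.
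\end{itemize}

Now specialize $p'_j$ to $kw^j$. The coefficient of $p_\la/z_\la$ in $\cF_{a,b}$ becomes $w^a\chi^{[k]}_{a,b}(\la)$. Put $N=m+k$. Let $\Psi(u)$ be $[u^\ge]\Rb$ in the variant, and $[u^>]\Rb$ in \eqref{system}. Let $\xi$ be the series defined by $\xi=we^{\Psi(\xi)}$. Then $u-we^{\Psi(u)}=(u-\xi)D(u)$, where $D\equiv1$ has polynomial coefficients in $u$. Hence
$$
\Rw=-k\log(1-\xi/u)-k\log D(u).
$$

\emph{The variant.} Here $[u^{-1}]\Rw=k\xi$ and $\Rb=\sum_j\frac{p_j}ju^{mj}(1-\xi/u)^{-kj}$. From the identity $\sum_{i=0}^{r}\binom{kj+i-1}i=\binom{kj+r}r$ we get
$$
\Psi(\xi)=\Lambda(\xi):=\sum_j\frac{p_j}j\binom{Nj}{mj}\xi^{mj},\qquad\text{while}\quad [u^0]\Rb=\frac kN\Lambda(\xi).
$$
Thus $\xi=we^{\Lambda(\xi)}$ and $\exp([u^0]\Rb)=(\xi/w)^{k/N}$. By Lagrange inversion,
$$
[w^{mn}](\xi/w)^c=\frac c{mn+c}[z^{mn}]e^{(mn+c)\Lambda(z)}=\sum_{\la\vdash n}\frac{p_\la}{z_\la}\,c\,(mn+c)^{\ell(\la)-1}\prod_i\binom{N\la_i}{m\la_i}.
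$$
Taking $c=1$ gives \eqref{plus}, and $c=k/N$ gives \eqref{zero}.

\emph{The system \eqref{system}.} Now $\Psi(0)=0$, so that $D(0)=w/\xi=e^{-\Psi(\xi)}$ and
$$
\Rb=\sum_j\frac{p_j}j\,u^{mj}(1-\xi/u)^{-kj}e^{kj\Psi(\xi)}.
$$
Let $z=\xi^me^{k\Psi(\xi)}$ and $\Lambda_j=\frac{p_j}j\binom{Nj-1}{mj-1}$. Then $\Psi(\xi)=\Lambda(z):=\sum_j\Lambda_jz^j$, whence $z=w^me^{N\Lambda(z)}$. Moreover,
$$
w\,[u^1]\Rb=k\,e^{-\Lambda(z)}\sum_j\frac{j\Lambda_j}{Nj-1}z^j .
$$
Write $e^{(Nn-1)\Lambda(z)}=\sum_ie_iz^i$, and note that
$$
[z^{n-j}]\,e^{(Nn-1)\Lambda}\,(1-Nz\Lambda')=\frac{Nj-1}{Nn-1}\,e_{n-j}.
$$
By Lagrange inversion, the coefficient of $w^{mn}$ in $w[u^1]\Rb$ is therefore
$$
\frac k{Nn-1}\sum_jj\Lambda_je_{n-j}=\frac{kn}{(Nn-1)^2}\,e_n .
$$
Dividing by $n$ and extracting the coefficient of $p_\la/z_\la$ gives \eqref{minus}.
\end{proof}

\subsection{Ascents and contact classes}
It remains to justify that $\Tam_m(n)$ is the space of $\Sn_{mn+1}$-invariants of $\Tam(mn+1,n)$. This follows by setting all $h'_k$ to $1$ in the next statement. The symmetry between rises and contacts was conjectured by Pr\'eville-Ratelle and proved bijectively by Pons~\cite{Pons}. We include a short algebraic proof of the form we need.

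\begin{Proposition}\label{prop:rise}
The sum of $h_{\cont(P)}h'_{\asc(Q)}$ over the $m$-Tamari intervals $[P,Q]$ of size $n$ is invariant under the exchange of $h$ and $h'$.
\end{Proposition}
\begin{proof}
For a non-negative sequence $d$, let $c_d(x)=\sum_c\omega_c(d)x^c$. A zero of $d$ forces a zero of $e$ and splits the conditions defining $e\preceq d$, so that $c_{d0d'}=x\,c_dc_{d'}$. By \eqref{rec}, $\omega_c(d+1)=\sum_jh_j\,\omega_{c+j}(d)$. That is, $c_{d+1}=\Delta c_d$, where $\Delta x^c=\sum_{j=0}^ch_jx^{c-j}$.

Let $K$ be the sum, over the paths $Q$ of the $m$-Tamari lattices of all sizes $n\ge0$, of $t^nc_d(x)$, where $d$ is the level sequence of $Q$, with an extra weight $y^j$ if the first ascent has length $j$, and $h'_j$ for each other ascent of length $j$. Let $\langle\cdot\rangle_x$ and $\langle\cdot\rangle_y$ be the linear maps $x^j\mapsto h_j$ and $y^j\mapsto h'_j$. Put $F(x)=\langle K\rangle_y$ and $\tilde F(y)=\langle K\rangle_x$.

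A non-empty level sequence is uniquely written as
$$
0\,(d^0+m)(d^1+m-1)\cdots(d^m+0),
$$
where the $d^j$ are possibly empty level sequences. Its ascents are those of the $d^j$, except that the first ascent of $d^0$ gains one step. With $Y=F(x)\Delta$, we obtain
\begin{equation}\label{K}
K=1+txy\,Y^mK .
\end{equation}
Together with $F=\langle K\rangle_y$, this determines $K$.

Let $\tilde Y=\tilde F(y)\tilde\Delta$, where $\tilde\Delta y^c=\sum_{j=0}^ch'_jy^{c-j}$. It commutes with $Y$. We have $\Delta(xf)=x\Delta f+\langle xf\rangle_x$, and similarly for $\tilde\Delta$. Applying $Y$ and $\tilde Y$ to \eqref{K} thus gives
$$
YK=F\tilde F+txy\,Y^m(YK),\qquad \tilde YK=F\tilde F+txy\,Y^m(\tilde YK).
$$
Hence $YK=\tilde YK$, and $K=1+txy\,\tilde Y^mK$. This is \eqref{K} with $(x,h)$ and $(y,h')$ exchanged, so that $K$ is invariant under this exchange. By Lemma~\ref{lem:order}, the sum in the statement is $[t^n]\langle F\rangle_x$.
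\end{proof}

\section{The toric variety}\label{sec:toric}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Since $a$ and $b$ are coprime, the support of every vertex of the central polytope is a spanning tree. So the polytope is simple, and its facets are the non-empty sets on which one entry vanishes. Call a set $Z$ of matrix positions a \emph{face} if some point of the polytope vanishes on $Z$.

We use the classical description of the cohomology~\cite[Sec.~5.2]{Fulton}, as in~\cite{Stem}. Consider the Stanley--Reisner ring, with one variable per position, which has a basis formed of the monomials whose support is a face. Let $\mathcal V$ be the space of linear forms whose coefficient matrix has zero row and column sums. Then the ring is a free module over the symmetric algebra of $\mathcal V$, and its quotient by $\mathcal V$ is $H^*(\cX_{a,b};\qs)$, with degrees halved. Hence, for $\gamma\in\Sn_b\times\Sn_a$ of type $(\la,\mu)$,
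$$
\sum_iq^i\operatorname{tr}(\gamma\mid H^{2i})=\det(1-q\gamma\mid\mathcal V)\sum_Z\prod_{o\subset Z}\frac{q^{|o|}}{1-q^{|o|}},
$$
where $Z$ runs over the $\gamma$-invariant faces and $o$ over the orbits of $\gamma$ on positions. By the exact sequence $0\to\mathcal V\to\qs^{ab}\to\qs^{a+b}\to\qs\to0$, this equals
\begin{equation}\label{trace}
\frac{1-q}{\prod_v(1-q^{k_v})}\sum_Zq^{|Z|}\prod_{o\not\subset Z}(1-q^{|o|}),
\end{equation}
where $v$ runs over the vertices of $K_{\la,\mu}$, that is, over the cycles of $\gamma$.

Each orbit joins a black cycle $v$ to a white cycle $v'$. There are $\gcd(k_v,k_{v'})$ orbits between these two cycles, each of size $\operatorname{lcm}(k_v,k_{v'})$. The orbits outside an invariant set $Z$ thus form a multigraph on the vertices of $K_{\la,\mu}$. The set $Z$ is a face if and only if this multigraph carries non-negative numbers with margins $(a\la_i)$ and $(b\mu_j)$: in one direction, sum the entries over each orbit; in the other, spread each number evenly over its orbit.

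By coprimality, the edges carrying positive numbers form a connected spanning subgraph. So the multigraph has at least $\ell(\la)+\ell(\mu)-1$ edges, with equality only if it is a feasible tree. Only these trees contribute to \eqref{trace} as $q\to1$. Summing over the choice of an orbit for each edge, a feasible tree contributes
$$
\prod_{\text{edges }vv'}k_vk_{v'}\Big/\prod_vk_v=\prod_vk_v^{\deg(v)-1}.
$$
The trace of $\gamma$ is therefore \eqref{coprime}. The last statement follows from Proposition~\ref{prop:rise}.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Labelling the ascents}
Proposition~\ref{prop:rise} does not extend to all slopes. The lattice with $(a,b)=(3,5)$ has $23$ intervals, and
\begin{align*}
\textstyle\sum h_{\cont(P)}&=7h_5+8h_4h_1+5h_3h_2+2h_3h_1^2+h_2^2h_1,\\
\textstyle\sum h_{\asc(Q)}&=7h_5+7h_4h_1+6h_3h_2+2h_3h_1^2+h_2^2h_1 .
\end{align*}
So \eqref{old} has two possible extensions. Theorem~\ref{thm:main} treats the first one. It also treats the descents of the upper path, whose labellings become rational parking functions after a reflection. We have no formula for the ascents of the upper path at a general slope.

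\subsection{Separating the lattices}
When $g>1$, we obtain the sum of the $g$ series $\cF_{\nu^{(i)}}$, but not the individual terms. By Lemma~\ref{lem:corner}, this sum is what the eigenvalue $\theta_+$ records. Separating the terms seems to require the eigenvector $\phi$ as well, which we have not determined.

\subsection{Bijections and gradings}
It would be interesting to have a bijection between doubly labelled intervals and vertices of the central transportation polytope. It cannot be equivariant in general: by \eqref{coprime}, a pair of long cycles fixes one interval, whereas it fixes no spanning tree when $a,b\ge2$. Theorem~\ref{thm:toric} also endows $\Tam(a,b)$ with a grading, whose character is \eqref{trace}. One may ask for a basis of $H^*(\cX_{a,b};\qs)$, indexed by doubly labelled intervals, that explains this theorem.

\end{document}
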